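\documentclass[5p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{frontmatter}

\title{The fractal dimension that determines the Kardar-Parisi-Zhang exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that the Kardar-Parisi-Zhang (KPZ) exponents are fixed by the fractal dimension of an effective noise. So far this dimension has only been inferred from the exponents. We construct an effective noise directly from the equation and prove that, in any rough phase, its correlation dimension $D_2$ gives $\alpha=(2-D_2)/3$ and $\beta=(2-D_2)/(4+D_2)$. The proof covers every dimension $d$ and every coupling, and uses no scaling hypothesis. We also prove that the information dimension of this noise is at least $d/2$. Consequently, a noise with a single fractal dimension would force $\alpha\le 1/3$ in $2+1$ dimensions and $\alpha=0$ for $d\ge4$. The measured exponents, and also the proposed golden-ratio ones, require a multifractal noise. We do not determine the numerical value of $D_2$.
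\end{abstract}

\end{frontmatter}

\section{Introduction}

A surface that grows by random deposition becomes rough. At large scales its height $h(x,t)$ over a $d$-dimensional substrate is described by the KPZ equation~\cite{KPZ}
\begin{equation}
\partial_t h=\tfrac12\nabla^2h+\tfrac12|\nabla h|^2+\eta ,
\label{kpz}
\end{equation}
written here in units that fix the two coefficients. For $d\ge2$ the noise needs a short-distance cutoff. We take $\eta=\sqrt g\,\varphi*\xi$, where $g>0$ is arbitrary, $\xi$ is space-time white noise, and $\varphi$ is a smooth even probability density supported in the unit ball. The spatial covariance of $\eta$ is $R=g\,\varphi*\varphi$.

Height fluctuations are expected to grow as $t^\beta$. In a sample of side $L$, the root-mean-square width $w$ is expected to saturate at $w_s\sim L^\alpha$ after a time $L^z$, with $z=\alpha/\beta$ and $\alpha+z=2$~\cite{BS,Krug}. The exponents of the rough phase are known exactly only for $d=1$.

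Gomes-Filho, Penna and Oliveira~\cite{GPO} argued that the interface filters the applied noise, and that the surviving part inherits the fractal dimension $d_f=d-\alpha$ of the interface. Dimensional analysis led them to
\begin{equation}
\alpha=\frac1{1+d_f},
\label{old}
\end{equation}
and thus to $\alpha=(3-\sqrt5)/2$ for $d=2$. Later work replaced $d_f$ in Eq.~(\ref{old}) by a separate noise dimension~\cite{GCLO,LGO}. As Ref.~\cite{LGO} points out, that dimension is at present computed from $\alpha$, and no observable measures it. This leaves two questions:\\
\hspace*{0.5cm}1. Which observable is the effective noise?\\
\hspace*{0.5cm}2. How does its dimension fix the exponents?\\
We answer both for Eq.~(\ref{kpz}), and obtain an exact relation that takes the place of Eq.~(\ref{old}). The relation does not by itself give a number for $\alpha$.

\section{Theory}

The closest earlier results are the following.
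\begin{enumerate}
\item Scaling predicts that the variance of the mean height grows at the rate $L^{2\alpha-z}$~\cite{Krug}. Dunlap, Gu and Komorowski~\cite{DGK} proved this for white noise in $d=1$, using the Clark--Ocone formula and the explicit stationary state. No explicit stationary state is known for $d\ge2$.
\item The polymer form of $\alpha+z=2$ was proved for lattice models, under assumptions that include the existence of the exponents~\cite{Cha,AD}.
\item Power savings on the linear variance bound have been obtained for rotationally invariant first-passage percolation~\cite{BSS,AB}.
\end{enumerate}
We start from the representation of Ref.~\cite{DGK}, and use convexity and correlation inequalities in place of the stationary state.

\subsection{The effective noise}

A sample of side $L\ge10$ is obtained by repeating periodically the restriction of $\xi$ to $Q=[-L/2,L/2)^d$. The value $L=\infty$ denotes the infinite system. We interpret Eq.~(\ref{kpz}) through $h=\log Z$, where $\partial_tZ=\frac12\nabla^2Z+\eta Z$ in the It\^o sense. The fundamental solution $Z_L(t;x,y)$ on $\mathbb R^d$ is the partition function of a Brownian polymer from $x$ to $y$. Polymer averages are written $\langle\cdot\rangle$ and noise averages $\E$.

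Let $\sigma(t)$ be the standard deviation of the droplet height $\log Z_\infty(t;0,0)$. For a finite sample with a flat start, let $w_s(L)^2=\limsup_{T\to\infty}\E\,w(L,T)^2$. We define
\begin{equation}
\begin{aligned}
\beta&=\limsup_{t\to\infty}\frac{\log(1+\sigma(t))}{\log t},\\
\alpha&=\limsup_{L\to\infty}\frac{\log(1+w_s(L))}{\log L}.
\end{aligned}
\end{equation}
These numbers always exist, and they are the usual exponents when power laws hold.

We measure the overall height of the finite sample by $F_T=\log\int_Qe^{h(x,T)}dx$. This is the free energy of a polymer with two free ends. Let $\rho_t$ be the law of its position modulo $L$ at time $t$, convolved with $\varphi$, so that $\delta F_T/\delta\xi(y,t)=\sqrt g\,\rho_t(y)$. If $\F_t$ denotes the noise up to time $t$, the Clark--Ocone formula gives
\begin{equation}
\begin{aligned}
F_T-\E F_T&=\sqrt g\int_0^T\!\!\int_Q\pi_t(y)\,\xi(y,t)\,dy\,dt,\\
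\pi_t&=\E[\rho_t\,|\,\F_t].
\end{aligned}
\label{CO}
\end{equation}
The weight $\pi_t$ is a probability density determined by the shape of the interface at time $t$. It selects the part of the applied noise that has a lasting effect on the height. We call $\pi_t\,\xi$ the effective noise.

Its participation ratio and entropy are
\begin{equation}
\begin{aligned}
q_L&=\limsup_{T\to\infty}\frac1T\int_0^T\E\!\int_Q\pi_t^2\,dy\,dt,\\
S_L&=\liminf_{T\to\infty}\frac1T\int_0^T\E\!\int_Q\pi_t\log\frac1{\pi_t}\,dy\,dt .
\end{aligned}
\end{equation}
By Eq.~(\ref{CO}), $gq_L=\limsup\Var F_T/T$. The correlation and information dimensions are
\begin{equation}
D_2=\liminf_{L\to\infty}\frac{\log(1/q_L)}{\log L},\qquad
D_1=\liminf_{L\to\infty}\frac{S_L}{\log L}.
\end{equation}
Jensen's inequality and $\pi_t\le\|\varphi\|_\infty$ give $0\le D_2\le D_1\le d$. A density spread evenly over a fractal of dimension $D$ has $D_1=D_2=D$. We call the noise multifractal if $D_2<D_1$.

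Our main result is that, for all $d\ge1$ and $g>0$,
\begin{equation}
\boxed{\ \alpha=\frac{(2-D_2)_+}{3},\qquad \beta=\frac{(2-D_2)_+}{4+D_2}\ }
\label{main}
\end{equation}
where $a_+=\max(a,0)$, and that
\begin{equation}
\boxed{\ D_1\ge d/2 .\ }
\label{info}
\end{equation}

\subsection*{Notation and tools}

For any deterministic continuous path $b$, the noise $\eta(x+b(t),t)$ has the same law as $\eta$. This Galilean invariance lets us write
\begin{equation}
\log Z_L(t;x,y)=\mu_L(t)-\frac{|x-y|^2}{2t}+\chi_L(t;x,y),
\label{chi}
\end{equation}
where $\mu_L$ is deterministic and $\chi_L$ is centred and stationary in $(x,y)$.

Every free energy below is a convex increasing functional of $\xi$. By the Poincar\'e inequality, the noise in a time interval of length $t$ contributes at most $R(0)t$ to its variance. In particular $0\le\beta\le1/2$. We also use the Efron--Stein inequality and the Harris--FKG inequality, which says that decreasing events are positively correlated~\cite{BLM}. Finally, a convex square-integrable function $F$ of a Gaussian vector satisfies~\cite{PV}
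\begin{equation}
\PP\big(F<\E F-r\sqrt{\Var F}\big)\le e^{-r^2/1000},\qquad r>1 .
\label{PV}
\end{equation}
These inequalities extend to white noise by conditioning on its averages over finer and finer cells.

We put $\zeta=(1+\beta)/2$ and fix a small $\delta>0$. Times are large, depending on $\delta$. Constants $c,C,C_n$ do not depend on $t,L,T$, and the constant implicit in $O(\delta)$ depends only on $d$ and $\beta$. We write $\|X\|_n=(\E|X|^n)^{1/n}$. An event holds \emph{with overwhelming probability} if it fails with probability at most $C_nt^{-n}$ for every $n$.

\subsection*{Moments of the height}

We first show that $H=\log Z_L(t;0,0)$ satisfies, for any number $a$ and any $L\le\infty$,
\begin{equation}
\|H-a\|_n\le C_n\,(1+\E|H-a|).
\label{mom}
\end{equation}
We adapt the pinning and exponential augmentation that Aronow and Lopatto~\cite{AL} used for spin glasses.

Discretizing time gives approximations $Z=\int e^{V(y)-P(y)}dy$ that converge in mean square. Here $y$ lists the positions of the path, $P$ is a quadratic polynomial, and $V$ is a Gaussian field, of law $\gamma$, that is stationary under all translations of $y$. Sample $y$ from the polymer measure and set $U=V(y+\cdot)$. By stationarity, $(y,U)$ has density $e^{-\Phi}$ with respect to $dy\,\gamma(dU)$, where
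\[
\Phi(y,U)=\log\int e^{U(v)-U(0)-P(y+v)+P(y)}dv .
\]
The exponent is affine in $(y,U)$, so $\Phi$ is convex.

Let $\epsilon$ be an independent unit exponential variable and $r=\Phi+\epsilon$. Then $(y,U,r)$ has density $e^{-r}\mathbf 1\{r\ge\Phi\}$, so its law is log-concave. The variable
\[
\log Z+\epsilon=U(0)-P(y)+r
\]
is a concave function of $(y,U,r)$. Hence $u\mapsto\PP(\log Z+\epsilon\ge u)$ is log-concave~\cite{Bor}. The function $u\mapsto\PP(\log Z\le u)$ is also log-concave, since $\log Z$ is convex in $V$. Both properties pass to the continuum limit.

Put $b=1+\E|H-a|$. By Markov's inequality, each of these two functions changes by a factor of at least $3$ between $a-8b$ and $a+8b$. Log-concavity then makes both tails of $H$ decay exponentially on the scale $b$, which proves Eq.~(\ref{mom}). In particular $|\chi_\infty(t;0,0)|\le t^{\beta+\delta}$ with overwhelming probability.

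\subsection*{Finite samples}

Let $\ell=t^{\zeta+\delta}$. Let $H_L=\log Z_L(t;0,0)$, and let $H^\circ$ be the part of $H_\infty$ obtained by keeping only paths that stay in $[-\ell/4,\ell/4]^d$. We claim that
\begin{equation}
H_L\ge H^\circ,\qquad \E(H_L-H^\circ)\le1\qquad(\ell\le L\le\infty).
\label{conf}
\end{equation}

Take first $L=\infty$. A Cameron--Martin shift of the Brownian bridge $X$ gives, for $p\in\mathbb R^d$ and $0\le u\le t$,
\[
\langle e^{p\cdot X_u}\rangle\le \exp\big(|p|^2t/8+H_\infty'-H_\infty\big),
\]
where $H'_\infty$ has the law of $H_\infty$ by Galilean invariance. So, with overwhelming probability, a given coordinate exceeds $\ell/8$ at a given integer time with polymer probability at most $\exp(2t^{\beta+\delta}-t^{\beta+2\delta}/32)$.

Paths that move by $\ell/8$ within a unit time have mean total weight at most $Cte^{-c\ell^2}$. They are negligible too, since $\ell^2\ge t^{1+2\delta}$ and $H_\infty\ge-Ct$ with overwhelming probability. Thus $H_\infty-H^\circ\le\log2$ with overwhelming probability. Both free energies have all their norms bounded by $C_nt$, by the first moment of $Z$ from above and Jensen's inequality from below. This proves Eq.~(\ref{conf}) for $L=\infty$.

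For finite $L\ge\ell$, the two noises agree along confined paths, so $H_L\ge H^\circ$. The periodic covariance $\sum_kR(\cdot+kL)$ dominates $R$, so Kahane's comparison inequality~\cite{Kah} gives $\E H_L\le\E H_\infty$. This completes the proof of Eq.~(\ref{conf}). With Eq.~(\ref{mom}) it yields
\begin{equation}
\|\chi_L(t;x,y)\|_n\le C_nt^{\beta+\delta}\qquad (L\ge t^{\zeta+\delta}).
\label{point}
\end{equation}

We next make this bound uniform in the endpoints. A derivative of $\chi_L$ in $x$ or $y$ has the form $\langle G\rangle$, where $G$ is an integral of $\nabla\eta$ along the path with a bounded weight. By Jensen's inequality, $\pm\langle G\rangle\le\log\langle e^{\pm G}\rangle$. The right side is a difference of two free energies whose Gaussian energies have variance at most $Ct$. Therefore
\begin{equation}
\|\nabla\chi_L(t;x,y)\|_n\le C_nt .
\label{grad}
\end{equation}
By Morrey's inequality with $n>2d$, the maximum of $|\chi_L|$ over a cube of side $1/t$ in $\mathbb R^{2d}$ also obeys Eq.~(\ref{point}). Summing $n$-th powers over such cubes, with $n\delta>2d$, gives
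\begin{equation}
Y_t=\sup_{x,y}\frac{|\chi_L(t;x,y)|}{(1+|x|+|y|)^\delta},\qquad \|Y_t\|_n\le C_nt^{\beta+2\delta}.
\label{Y}
\end{equation}

Let $K_t(x,y)=\sum_kZ_L(t;x,y+kL)$ be the propagator on the torus, and let $K^0_t$ be the same sum with $\chi_L$ set to zero. Suppose that $t^{\zeta+\delta}\le L\le t$, and put $r_0=Ct(1+Y_t)$ with $C$ large. An image of $y$ at distance $r\le r_0$ from $x$ has $|\chi_L|\le Y_t(2r_0)^\delta$. An image at distance $r>r_0$ has $|\chi_L|\le r^2/4t$. These far images contribute less than half of the largest term of $K_t^0$ to either sum. Hence
\begin{equation}
A_t=\sup_{x,y}\Big|\log\frac{K_t}{K^0_t}\Big|,\qquad\|A_t\|_n\le C_nt^{\beta+4\delta}.
\label{A}
\end{equation}

\subsection*{Upper bounds on the fluctuations}

Given a large $L$, choose $t$ with $L=t^{\zeta+\delta}$ and cut $[0,T]$ into blocks of length $t$. Replacing the propagator of one block by $K^0_t$ changes $F_T$ by at most $A_t$. The Efron--Stein inequality gives
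\begin{equation}
gq_L\le\E A_t^2/t\le Ct^{2\beta-1+8\delta}.
\end{equation}
Let $\Omega_T=\max h(\cdot,T)-\min h(\cdot,T)$. Since $\log K^0_t$ varies by at most $CL^2/t$, for $T\ge t$ we have
\begin{equation}
\|\Omega_T\|_n\le2\|A_t\|_n+CL^2/t\le C_nL^{(\beta+4\delta)/(\zeta+\delta)}.
\label{osc}
\end{equation}
Letting $\delta\to0$, we obtain
\begin{equation}
D_2\ge(1-2\beta)/\zeta,\qquad \alpha\le\beta/\zeta .
\label{half}
\end{equation}
If $\beta=0$, this already proves Eq.~(\ref{main}). From now on $\beta>0$, and we prove the two reverse inequalities.

\subsection*{A lag in the mean height}

Restrict an intermediate position of the polymer to a unit cube and apply Jensen's inequality. This gives $\mu_L(t+t')\ge\mu_L(t)+\mu_L(t')-d$ for $t,t'\ge1$. So the velocity $f=\lim\mu_L(t)/t$ exists for each $L$, and
\begin{equation}
\mu_L(t)\le ft+d,\qquad \E F_T\ge\mu_L(T)-d=fT-o(T).
\label{vel}
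\end{equation}

Choose an arbitrarily large $t$ with $\sigma(t)\ge t^{\beta-\delta}$, and set
\begin{equation}
L=t^{\zeta+6\delta},\qquad t_1=t^{1+4\delta},\qquad M=t^{\beta-2\delta}.
\label{scales}
\end{equation}
For small $\delta$, Eqs.~(\ref{conf})--(\ref{A}) apply with this $L$ to all times between $t^{1-O(\delta)}$ and $t_1$. We show that, for $s=t$ or $s=t_1$,
\begin{equation}
\mu_L(s)\le fs-M-1 .
\label{lag}
\end{equation}

Take three consecutive blocks of lengths $t_1,t,t_1$. Let $H^{(j)}$, $j=0,1$, be the free energy of the middle block with both ends at $x_j=j\ell e_1$. By Eq.~(\ref{conf}), $H^{(0)}$ and $H^{(1)}$ are within mean distance $1$ of two independent copies of $H^\circ$. With Eq.~(\ref{mom}) this gives
\[
\E\max_jH^{(j)}=\mu_L(t)+\tfrac12\E|H^{(0)}-H^{(1)}|\ge\mu_L(t)+c\sigma(t)-C .
\]

Now force the polymer to enter and leave the middle block in cubes of side $t^{-2}$ around the better point $x_j$. By Jensen's inequality and Eq.~(\ref{grad}), the small cubes cost at most $C\log t$. The outer blocks are independent of the choice of $j$, so
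\[
\mu_L(2t_1+t)\ge2\mu_L(t_1)+\mu_L(t)+c\sigma(t)-\frac{C\ell^2}{t_1}-C\log t .
\]
Here $\ell^2/t_1=M$ is much smaller than $\sigma(t)$, and the left side is at most $f(2t_1+t)+d$. Equation~(\ref{lag}) follows.

The lag survives the sum over images. With overwhelming probability $Y_s\le s^{\beta+3\delta}$. Also $s^{\beta+3\delta}L^\delta\le t^{\beta+7\delta}$, while $L^2/s\ge t^{\beta+8\delta}$. On this event, all images except the nearest contribute together at most $C\exp(\mu_L(s)-L^2/16s)$. Hence $\log K_s\le\mu_L(s)+\chi_L+\log2$, with $\chi_L$ evaluated at the nearest image. The complementary event is negligible by Eqs.~(\ref{point}) and (\ref{A}). Taking the mean,
\begin{equation}
\E\log K_s(x,y)\le fs-M\quad\text{for all }x,y.
\label{lagK}
\end{equation}

\subsection*{Lower bound on the effective noise}

We construct an event of moderate probability on which the whole interface grows slowly. Similar uses of the FKG inequality appear in lower-tail bounds for planar last-passage percolation~\cite{BGHK}.

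Split a block of length $s$ into two end layers of length $\tau=t^{1-8\delta/\beta}$ and a middle part. Let $\hat H(x,y)$ be obtained from $\log K_s(x,y)$ by replacing the propagators of both end layers by $K^0_\tau$.

The function $\log K_s$ is convex in the fields $\chi_L$ of the end layers, which are centred and independent of the middle part. So Jensen's inequality and Eq.~(\ref{lagK}) give $\E\hat H\le fs-M$. Since $\Var\hat H\le R(0)s$, Cantelli's inequality gives
\begin{equation}
\PP\big(\hat H(x,y)\le fs-M/2\big)\ge c/s .
\label{cant}
\end{equation}

Take a grid on $Q\times Q$ whose spacing $a$ divides $L$ and has $a^2$ of order $\tau t^{\beta-3\delta}$. It has $N=(L/a)^{2d}\le t^{O(\delta)}$ points. The function $\hat H+(|x|^2+|y|^2)/2\tau$ is convex, being the logarithm of a Laplace transform. Thus $\hat H$ exceeds its maximum on the grid by at most $da^2/4\tau$, which is much smaller than $M$.

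Let $B$ be the event that the inequality in Eq.~(\ref{cant}) holds at every grid point, and that $K_\tau\le e^{M/16}K^0_\tau$ everywhere for both end layers. Each of the last two conditions has probability at least $1/2$, because $\E A_\tau\le Ct^{\beta-4\delta}$. All the conditions are decreasing in $\xi$, so
\[
\PP(B)\ge e^{-CN\log t}.
\]
On $B$ we have $\log K_s\le fs-M/3$ everywhere, and therefore
\[
\sup_x\int_QK_s(x,y)\,dy\le e^{fs-M/4}.
\]

If $B$ occurs in $n$ consecutive blocks, then $F_{ns}\le d\log L+n(fs-M/4)$. By Eq.~(\ref{vel}), this is below $\E F_{ns}-nM/5$ for large $n$. The blocks are independent and $\Var F_{ns}\le R(0)ns$, so for large $n$ Eq.~(\ref{PV}) gives
\[
e^{-CnN\log t}\le\exp\Big(-\frac{c\,n^2M^2}{\Var F_{ns}}\Big).
\]
Rearranging and letting $n\to\infty$,
\begin{equation}
gq_L\ge\frac{cM^2}{sN\log t}\ge t^{2\beta-1-O(\delta)}.
\label{qlow}
\end{equation}
Since $t$ is arbitrarily large and $\delta$ arbitrarily small, $D_2\le(1-2\beta)/\zeta$.

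\subsection*{Lower bound on the roughness}

We keep $t$ and $L$ as in Eq.~(\ref{scales}). Consider a late block $[T,T+t]$, and write $h'=h(\cdot,T+t)$.

The heights $h'(0)$ and $h'(Le_1/2)$ are almost uncorrelated given $\F_T$. To see this, follow the polymer $X$ backwards through the block from a point $y$. A Cameron--Martin shift and Eq.~(\ref{A}) give
\[
\langle e^{p\cdot(X_u-y)}\rangle\le\exp\big(|p|^2t/2+\Omega_T+A_t+A_t'\big),
\]
where $A'_t$ has the law of $A_t$. By Eqs.~(\ref{A}) and (\ref{osc}), the last three terms total at most $t^{\beta+11\delta}$ with overwhelming probability, whereas $L^2/t=t^{\beta+12\delta}$. So the mean probability that a coordinate of $X_u-y$ exceeds $L/5$ in modulus is at most $C_nt^{-n}$.

The Clark--Ocone integrands of the two heights are therefore bounded densities that, up to this error, have disjoint supports. The mean conditional covariance is at most $1$. It follows that
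\[
\E\Var(h'(0)\,|\,\F_T)\le\E\,\Omega_{T+t}^2+2 .
\]

For $T'\ge T+t$, the expectation $\E[F_{T'}|\F_{T+t}]$ differs from $h'(0)$ by a deterministic constant and an error of at most $\Omega_{T+t}$. The martingale increment of $F_{T'}$ over the block thus has variance at most $4\E\Omega_{T+t}^2+4$. Summing over blocks and using Eq.~(\ref{qlow}), we get
\begin{equation}
\limsup_{T\to\infty}\|\Omega_T\|_2\ge t^{\beta-\kappa\delta},
\label{osclow}
\end{equation}
where $\kappa$ depends only on $d$ and $\beta$.

It remains to pass from $\Omega_T$ to the width. Put $\tau'=t^{1-(\kappa+5)\delta/\beta}$ and $a'^2=\tau't^{\beta-(\kappa+1)\delta}$. Let $\hat h$ be obtained from $h(\cdot,T)$ by replacing the propagator of the last interval of length $\tau'$ by $K^0_{\tau'}$. Then $|h-\hat h|\le A_{\tau'}$, and $\hat h+|y|^2/2\tau'$ is convex. Consequently
\begin{align*}
\hat h(y)&\le\tfrac12\hat h(y+v)+\tfrac12\hat h(y-v)+|v|^2/2\tau',\\
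\hat h(y)&\ge2\hat h(y+v)-\hat h(y+2v)-|v|^2/\tau' .
\end{align*}
Averaging $v$ over a centred cube of side $a'$ and using the Cauchy--Schwarz inequality gives
\[
\Omega_T\le C(L/a')^{d/2}\,w(L,T)+CA_{\tau'}+Ca'^2/\tau' .
\]
The last two terms have norm at most $Ct^{\beta-(\kappa+1)\delta}$, and $L/a'\le t^{O(\delta)}$. Equation~(\ref{osclow}) now gives $w_s(L)\ge t^{\beta-O(\delta)}$, so $\alpha\ge\beta/\zeta$.

Both inequalities in Eq.~(\ref{half}) are therefore equalities:
\begin{equation}
D_2=\frac{2(1-2\beta)}{1+\beta},\qquad\alpha=\frac{2\beta}{1+\beta}.
\end{equation}
Solving for $\alpha$ and $\beta$ proves Eq.~(\ref{main}). It also gives $z=\alpha/\beta=(4+D_2)/3=2-\alpha$.

\subsection*{The information dimension}

Let $\tilde\pi_t$ be the conditional mean of $\rho_t$ given the noise \emph{after} time $t$. The densities $\pi_t$ and $\tilde\pi_t$ are independent, and each has mean $L^{-d}$ by translation invariance. Since $\rho_t\le\|\varphi\|_\infty$,
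\[
\E\int_Q\rho_t\,\pi_t\,\tilde\pi_t\,dy\le\|\varphi\|_\infty L^{-d}.
\]
Apply Jensen's inequality to the logarithm under the probability measure $\PP(d\xi)\rho_t(y)dy$. By conditioning, $\E\int\rho_t\log\pi_t=\E\int\pi_t\log\pi_t$, and likewise for $\tilde\pi_t$. Thus
\[
\E\int_Q\Big(\pi_t\log\frac1{\pi_t}+\tilde\pi_t\log\frac1{\tilde\pi_t}\Big)dy\ge\log\frac{L^d}{\|\varphi\|_\infty}.
\]
The polymer has two free ends, so time reversal shows that $\tilde\pi_t$ has the law of $\pi_{T-t}$. Averaging over $t$ gives
\begin{equation}
S_L\ge\tfrac d2\log L-\tfrac12\log\|\varphi\|_\infty ,
\end{equation}
which proves Eq.~(\ref{info}).

\subsection*{1+1 dimensions}

For white noise, Ref.~\cite{DGK} shows that $q_L$ is of order $L^{-1/2}$. Inserting $D_2=1/2$ in Eq.~(\ref{main}) returns $\alpha=1/2$, $\beta=1/3$ and $z=3/2$, as it should. In this case $D_2$ equals $d_f=d-\alpha$.

\subsection*{2+1 dimensions}

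Here $D_2\le2$, so $D_2=2-3\alpha$ at every coupling. In terms of $d_f=2-\alpha$, the dimensions of the noise and of the interface are related by
\begin{equation}
D_2=3d_f-4 .
\end{equation}
They coincide only if $\alpha=0$. Thus the identification made in Ref.~\cite{GPO} fails for the noise of Eq.~(\ref{CO}) whenever the interface is rough. The golden-ratio exponents would correspond to $D_2=(3\sqrt5-5)/2\approx0.854$, against $d_f\approx1.618$.

Choosing a different single fractal does not help. Equations~(\ref{main}) and (\ref{info}) give
\begin{equation}
\alpha\le\frac13+\frac{D_1-D_2}{3}.
\label{two}
\end{equation}
If $D_1=D_2$, then $\alpha\le1/3$ and $\beta\le1/5$, which excludes $\alpha=(3-\sqrt5)/2$.

\section{Literature data}

Table~\ref{tab} applies our relations to published values of $\alpha$. For the lattice models, this assumes that they share the exponents of Eq.~(\ref{kpz}). Every entry requires a multifractal noise, by a margin far larger than the quoted error.

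\begin{table}[h]
\centering\footnotesize
\begin{tabular}{cccccc}
\hline\hline
$d$ & Ref. & $\alpha$ & $d_f$ & $D_2$ & $d/2-D_2$\\
\hline
2 & \cite{GPO} & $(3-\sqrt5)/2$ & 1.618 & 0.854 & 0.146\\
2 & \cite{PP15} & 0.3869(4) & 1.613 & 0.839(1) & 0.161(1)\\
2 & \cite{KOG} & 0.3889(3) & 1.611 & 0.833(1) & 0.167(1)\\
3 & \cite{MPP} & 0.3135(15) & 2.687 & 1.060(5) & 0.440(5)\\
4 & \cite{PP13} & 0.2537(8) & 3.746 & 1.239(2) & 0.761(2)\\
\hline\hline
\end{tabular}
\caption{\label{tab}Published roughness exponents and the values $d_f=d-\alpha$ and $D_2=2-3\alpha$ that they imply. The last column is a lower bound on $D_1-D_2$. The first row is a proposal and the others are simulation estimates.}
\end{table}

The values of $D_2$ can be tested without measuring $\alpha$. One can use the long-time variance of the mean height. Equivalently, one can use the overlap at time $t$ of two polymers that see the same noise before $t$ and independent noises afterwards.

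\section{$d+1$ dimensions}

In any dimension, if $\alpha>0$, Eqs.~(\ref{main}) and (\ref{info}) give
\begin{equation}
\alpha\le\frac{4-d}{6}+\frac{D_1-D_2}{3}.
\label{gen}
\end{equation}
Every rough phase with $d\ge4$ therefore has a multifractal effective noise. Four is also the upper critical dimension found in mode-coupling theory~\cite{CM}. For the noise of Eq.~(\ref{CO}), a single fractal dimension is incompatible with the absence of an upper critical dimension suggested in Ref.~\cite{GPO}.

Equation~(\ref{main}) also shows what is special about one dimension. In a rough phase, $D_2=d_f$ holds only if $\alpha=(2-d)/2$, and this requires $d=1$.

Reference~\cite{LGO} derives the band $1/(d+1)\le\alpha\le1/d$ by placing the noise dimension in Eq.~(\ref{old}) between $d-1$ and $d$. That argument does not carry over to $D_2$. The condition $D_2\le d$ gives only $\alpha\ge(2-d)/3$, and $D_2\ge d-1$ fails in every rough phase with $d\ge3$. Our results neither prove nor disprove the band itself.

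\section{Conclusion}

The KPZ exponents are explicit functions of the correlation dimension of a measurable effective noise, given by Eq.~(\ref{main}) in every dimension and at every coupling. This makes the geometric idea of Ref.~\cite{GPO} rigorous, with a different relation from Eq.~(\ref{old}). The noise must be multifractal whenever $\alpha>(4-d)_+/6$.

We have not obtained the value of $\alpha$ for $d\ge2$, nor narrowed its proven numerical range. In particular, we exclude a single-fractal explanation of the golden-ratio value in terms of this noise, but not the value itself. By Eq.~(\ref{two}), a bound on $D_1-D_2$ would give an explicit upper bound on $\alpha$ in $2+1$ dimensions.

\begin{thebibliography}{99}
\bibitem{KPZ} M. Kardar, G. Parisi, Y.-C. Zhang, Phys. Rev. Lett. 56 (1986) 889.
\bibitem{BS} A.-L. Barab\'asi, H. E. Stanley, Fractal Concepts in Surface Growth, Cambridge University Press, 1995.
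\bibitem{Krug} J. Krug, Adv. Phys. 46 (1997) 139.
\bibitem{GPO} M. S. Gomes-Filho, A. L. A. Penna, F. A. Oliveira, Results Phys. 26 (2021) 104435; arXiv:2006.11417.
\bibitem{GCLO} M. S. Gomes-Filho, P. de Castro, D. B. Liarte, F. A. Oliveira, Entropy 26 (2024) 260.
\bibitem{LGO} L. C. Lapas, M. S. Gomes-Filho, F. A. Oliveira, Chasing the KPZ exponents, arXiv:2611.26166.
\bibitem{DGK} A. Dunlap, Y. Gu, T. Komorowski, Fluctuation exponents of the KPZ equation on a large torus, arXiv:2111.03650.
\bibitem{Cha} S. Chatterjee, Ann. Math. 177 (2013) 663.
\bibitem{AD} A. Auffinger, M. Damron, The scaling relation $\chi=2\xi-1$ for directed polymers in a random environment, arXiv:1211.0992.
\bibitem{BSS} R. Basu, V. Sidoravicius, A. Sly, Rotationally invariant first passage percolation: Breaking the $n/\log n$ variance barrier, arXiv:2604.01214.
\bibitem{AB} S. Armstrong, A. Bou-Rabee, Fluctuation bounds for rotationally invariant first-passage percolation, arXiv:2610.42124.
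\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, 2013.
\bibitem{PV} G. Paouris, P. Valettas, A Gaussian small deviation inequality for convex functions, arXiv:1611.01723.
\bibitem{AL} P. M. Aronow, P. Lopatto, Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model, arXiv:2609.09103.
\bibitem{Bor} C. Borell, Ark. Mat. 12 (1974) 239.
\bibitem{Kah} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec 9 (1985) 105.
\bibitem{BGHK} R. Basu, S. Ganguly, M. Hegde, M. Krishnapur, Israel J. Math. 242 (2021) 291.
\bibitem{PP15} A. Pagnani, G. Parisi, Phys. Rev. E 92 (2015) 010101.
\bibitem{KOG} J. Kelling, G. \'Odor, S. Gemming, J. Phys. A 51 (2018) 035003.
\bibitem{MPP} E. Marinari, A. Pagnani, G. Parisi, J. Phys. A 33 (2000) 8181.
\bibitem{PP13} A. Pagnani, G. Parisi, Phys. Rev. E 87 (2013) 010102.
\bibitem{CM} F. Colaiori, M. A. Moore, Phys. Rev. Lett. 86 (2001) 3946.
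\end{thebibliography}

\end{document}
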